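\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newenvironment{Proof}{\noindent{\it Proof:}\hspace*{1em}}{\hfill\rule{6pt}{6pt}\medskip}

\title{\bf Smaller Grids for the Simultaneous Embedding\\ of a Planar Graph and Its Dual}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A 3-connected plane graph and its dual can be drawn together so that every dual vertex is in its own face, every edge crosses only its partner, and all edges but one are straight. The best known grid for such a drawing is $(n-1)\times n$, where $n$ counts the vertices of both graphs. We give a linear-time algorithm that uses a $(2N-1)\times(2N-2)$ grid, where $N$ counts the vertices of only the smaller of the two. The new bound is lower for every graph, and for triangulations and cubic graphs its area is asymptotically $4/9$ of the old one. The drawing fits in a right isosceles triangle with legs $2N-1$, which is best possible when the outer face is prescribed. At the expense of the height, we also reduce the width to $\lfloor(2n+2)/3\rfloor$, which is within two of the worst-case optimum in the same setting.
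\end{abstract}

\section{Introduction}

This paper is about the size of the grid needed to show a plane graph $G$ and its dual $G^*$ in one picture. Throughout, $G$ is 3-connected and has $V$ vertices and $F$ faces, and we write
\[ n=V+F, \qquad N=\min(V,F). \]
By Euler's formula, $2N\le n\le 3N-4$. A $W\times H$ grid is a translate of the set of integer points in $[0,W]\times[0,H]$.

For a single planar graph, straight-line drawings on a grid with sides of linear length are due to de Fraysseix, Pach and Pollack~\cite{fpp} and to Schnyder~\cite{schnyder}. Chrobak and Kant~\cite{ck} and Felsner~\cite{felsner} obtained drawings with convex faces for 3-connected graphs, and Bonichon, Felsner and Mosbah~\cite{bfm} reduced their size further. Chrobak and Nakano~\cite{cn} showed that the width required by a plane graph is, in the worst case, about two thirds of its number of vertices.

Drawings of a graph together with its dual go back to Tutte~\cite{tutte}, whose method can take exponential area. Bern and Gilbert~\cite{bg} studied the version in which the drawing of $G$ is given in advance. Erten and Kobourov~\cite{ek} gave the first small grid, of size $(2n-2)\times(2n-2)$, by reducing the problem to a strictly convex drawing of a quadrangulation. Zhang and He~\cite{zh} improved this to $(n-1)\times n$, which is the best bound we know of. A bound of $n+O(1)$ for each side also follows from the observation of B\'ar\'any and Rote~\cite{br} that faces with at most four sides are strictly convex in Felsner's drawings.

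We use the model of~\cite{ek,zh}. A {\it simultaneous embedding} of $G$ and $G^*$ is a drawing with the following properties:
\begin{itemize}
\item Neither graph crosses itself, and $G$ keeps its given outer face.
\item Every vertex of $G^*$ is in the face of $G$ that it represents.
\item Every edge of $G$ crosses its dual edge once, and the two graphs do not meet elsewhere.
\item All edges are segments, except for one edge with a single bend.
\item The vertices and the bend are grid points.
\end{itemize}

In Section~2 we construct a simultaneous embedding on a $(2N-1)\times(2N-2)$ grid. Note that $2N=n-|V-F|$. In terms of the number of vertices of $G$, the worst-case area falls from about $9V^2$ to less than $4V^2$. In Section~3 we reduce the width to about $2n/3$ and prove lower bounds. We do not determine the optimal area, and when $V=F$ our gain in area over~\cite{zh} is only of lower order.

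We build on three earlier ideas. The first is to place vertices by adding up face weights in the regions of a Schnyder labeling~\cite{schnyder,felsner,fz}. The second is to shrink such a drawing at local configurations called knees~\cite{bfm}. The drawings of~\cite{bfm} are only guaranteed to be convex, which is not enough here. The third is to transfer a Schnyder structure from $G$ to the associated quadrangulation by a local rule, as Fusy, Poulalhon and Schaeffer~\cite{fps} do for orientations. The new points are that the knees of a quadrangulation can all be given weight zero without loss of {\it strict} convexity, and that after the transfer at most $2V-3$ inner faces are not knees.

\section{Algorithm for the Simultaneous Embedding}

Let $Q$ be the graph whose vertices are the vertices and the faces of $G$, with an edge $vf$ whenever the vertex $v$ lies on the face $f$. It is well known that $Q$ and $G^*$ are 3-connected and that $G^*$ gives rise to the same graph $Q$. The graph $Q$ has $n$ vertices and $n-2$ faces, one for each edge of $G$. If $f$ is on the left and $g$ on the right of the edge $uv$, as we go from $u$ to $v$, then the corresponding face is the quadrilateral $(u,f,v,g)$. We always list the vertices of a face with the face on our right, which is clockwise for inner faces.

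\medskip
{\bf Observation}~\cite{ek}{\bf :} The diagonals of $(u,f,v,g)$ are the edge $uv$ and its dual $fg$. In a plane straight-line drawing of $Q$ with strictly convex inner faces, the diagonals of each inner face cross inside that face. If the outer quadrilateral has a reflex corner, its two diagonals can be added with one bend.

\begin{theorem}\label{main}
Every 3-connected plane graph $G$ and its dual have a simultaneous embedding on a $(2N-1)\times(2N-2)$ grid, where $N$ is the smaller of the numbers of vertices and faces of $G$. The embedding lies in a right isosceles triangle with axis-parallel legs of length $2N-1$, and it can be computed in linear time.
\end{theorem}

\subsection{Overview of the Algorithm}

If $V>F$, we first exchange the roles of $G$ and $G^*$. The remaining steps are as follows.
\begin{itemize}
\item Compute a Schnyder labeling of $G$ and transfer it to $Q$.
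\item Give weight $0$ to the knees of $Q$ and weight $1$ to its other inner faces.
\item Place each vertex of $Q$ according to the weights of its three regions.
\item Move one outer vertex to create a reflex corner.
\item Replace the edges of $Q$ by the diagonals of its faces.
\end{itemize}

\subsection{The Schnyder Labeling}

Labels and indices are taken modulo $3$. Consider a 3-connected plane graph with three {\it roots} $a_1,a_2,a_3$ in clockwise order on its outer boundary. {\it Side $i$} is the outer path from $a_{i+1}$ to $a_{i-1}$ that avoids $a_i$. A {\it Schnyder labeling} assigns a label $\lambda(vf)\in\{1,2,3\}$ to the angle of each inner face $f$ at each of its vertices $v$, subject to three rules.
\begin{enumerate}
\item[(L1)] All inner angles at $a_i$ have label $i$.
\item[(L2)] Clockwise around any other vertex, the labels form nonempty intervals of 1's, 2's and 3's. The outer angle of a vertex on side $i$ counts as having label $i$.
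\item[(L3)] Clockwise around any inner face, the labels form nonempty intervals of 1's, 2's and 3's.
\end{enumerate}
Such a labeling exists for any choice of roots~\cite{felsner} and can be found in linear time~\cite{bfm,fps}. We need the following properties of every Schnyder labeling, due to Felsner~\cite{felsner}.
\begin{enumerate}
\item[(F1)] Let $uv$ be an edge with $f$ on its left and $g$ on its right. If the edge is on side $i$, take both of its labels in the outer face to be $i$. In the cyclic sequence
\[ \lambda(uf),\ \lambda(ug),\ \lambda(vg),\ \lambda(vf), \]
exactly one of the four steps keeps the label, and each of the other three adds $1$.
\item[(F2)] If the two labels of $uv$ at $u$ differ, direct the edge from $u$ to $v$ and use the label missing at $u$ as the color of this direction. An edge may be directed both ways. The edges of color $i$ form a spanning tree $T_i$ directed towards $a_i$.
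\item[(F3)] The three tree paths from a vertex $z$ to the roots divide the inner faces into three {\it regions} $R_1(z),R_2(z),R_3(z)$. Here $R_i(z)$ is bounded by side $i$ and the paths to $a_{i+1}$ and $a_{i-1}$, and it is empty if $z$ is on side $i$. An inner face at $z$ is in $R_i(z)$ exactly when its label at $z$ is $i$.
\item[(F4)] If $z'$ lies on a face of $R_i(z)$, then $R_i(z')\subseteq R_i(z)$.
\end{enumerate}
By (F3) and (F4), any two vertices $z,m$ of an inner face satisfy
\begin{equation}\label{contain}
R_i(z)\subseteq R_i(m)\qquad\mbox{if the face has label $i$ at $m$.}
\end{equation}

We now label $Q$. Choose the roots of $G$ so that $a_2a_3$ and $a_3a_1$ are outer edges, and let $\lambda$ be a Schnyder labeling of $G$. Let $o$ be the outer face of $G$, and let $w$ and $w'$ be the inner faces at $a_2a_3$ and $a_3a_1$, respectively. We take $(a_2,o,a_3,w)$ as the outer face of $Q$. The clockwise order on the outer boundary of $Q$ is then $o,a_2,w,a_3$, and we use the roots
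\[ r_1=o,\qquad r_2=a_2,\qquad r_3=a_3. \]
The four angles of an inner face $(u,f,v,g)$ of $Q$ receive, in this order, the labels
\begin{equation}\label{rule}
\lambda(uf),\quad \lambda(uf)+1,\quad \lambda(vg),\quad \lambda(vg)+1,
\end{equation}
with the convention of (F1) when $uv$ is an outer edge. The rule does not depend on the direction chosen for $uv$. There is one exception: the face $(a_3,o,a_1,w')$ receives $3,1,2,2$ in place of $2,3,1,2$.

\begin{lemma}\label{transfer}
These labels form a Schnyder labeling of $Q$ with roots $r_1,r_2,r_3$.
\end{lemma}

\begin{Proof}
By (F1), $\lambda(vg)=\lambda(uf)\pm1$. Hence the labels in~(\ref{rule}) read $j,j+1,j+1,j+2$ for some $j$, starting either from $u$ or from $v$. Thus (L3) holds, and it also holds in the exceptional face.

For each edge $vf$ of $Q$, rule~(\ref{rule}) labels the two angles on the right of this edge as we go from $v$ to $f$. The angle at $v$ gets $\lambda(vf)$ and the angle at $f$ gets $\lambda(vf)+1$. So a non-root vertex of $G$ has the same cyclic sequence of labels in $Q$ as in $G$. An inner face of $G$, viewed as a vertex of $Q$, has its cyclic sequence from $G$ increased by $1$. The exception does not change the label at $w'$. The rule would give the outer angle at $w$ the label $\lambda(a_3w)+1=1$, which is correct because $w$ is on side~1 of $Q$. This proves (L2) at all vertices other than $o,a_1,a_2,a_3$.

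The inner angles at $o$ lie in the exceptional face and in the faces of the edges on side~3 of $G$, so they all have label $1$. At $a_2$, the angle that follows $a_2o$ clockwise is the outer angle, and all others have label $2$. At $a_3$, the angle that follows $a_3o$ is exceptional and has label $3$, as do all other inner angles. This proves (L1).

Finally, going clockwise around $a_1$ from the edge $a_1o$, the rule gives a $3$ followed by one $1$ for each inner face of $G$ at $a_1$. There are at least two such faces, and the exception changes only the last $1$, into a $2$. So (L2) holds at $a_1$.
\end{Proof}

\subsection{The Placement of the Vertices}

From now on, regions refer to this labeling of $Q$. By (L3), each inner face of $Q$ can be written in exactly one way as
\[ (p,q,s,t)\quad\mbox{with labels}\quad i,\ i,\ i+1,\ i-1. \]
We call $i$ its {\it type}. The face is a {\it knee} if the face on the other side of $qs$ also has label $i$ at $q$.

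A weight function $\omega$ on the inner faces of $Q$ is {\it admissible} if its values are nonnegative integers and it is positive on every face that is not a knee. Let $S$ be the total weight. We give each vertex $z$ the coordinates
\[ x_i(z)=\omega(R_i(z)),\qquad i=1,2,3. \]
These points lie in the plane $x_1+x_2+x_3=S$, which we draw with $x_2$ as the horizontal and $x_1$ as the vertical coordinate. By (F3), in the drawing,
\[ r_1=(0,S),\qquad r_2=(S,0),\qquad r_3=(0,0),\qquad w=(h,0) \]
for some $h$.

The last step depends on a positive integer $K$, which equals $1$ in Theorem~\ref{main}. We move $r_2$ to $(S+K,-K)$. We then draw the diagonals of all inner faces and the diagonal $r_2r_3$ as segments. The diagonal $r_1w$ is drawn with a bend at $b=(-K,-K)$.

\subsection{Proof of Correctness}

Let $u,v$ be clockwise consecutive vertices of an inner face $\phi$ of $Q$, with labels $j$ at $u$ and $j+1$ at $v$. Define
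\[ \Sigma(\phi,u,v)=R_j(u)\cap R_{j+1}(v). \]
This set contains $\phi$, by (F3). We call $(\phi,u,v)$ {\it forward} if the face on the other side of $uv$ has a label other than $j$ at $u$.

Consider an inner face $\phi=(p,q,s,t)$. By cyclic symmetry, suppose that its labels are $1,1,2,3$. We use two of its neighbors.
\begin{enumerate}
\item[(a)] By (F1), the face $\phi'$ across $pq$ has label $2$ at $q$ and label $3$ at $p$. These differ, so $\phi'$ is an inner face. The triple $(\phi',q,p)$ is forward, and
\[ \Sigma(\phi',q,p)=R_2(q)\cap R_3(p). \]
\item[(b)] If $\phi$ is a knee, the face $\phi''$ across $qs$ has label $1$ at $q$, and hence label $3$ at $s$ by (F1). So $\phi''$ is an inner face, the triple $(\phi'',s,q)$ is forward, and
\[ \Sigma(\phi'',s,q)=R_3(s)\cap R_1(q). \]
\end{enumerate}

\begin{lemma}\label{strip}
If $\omega$ is admissible and $(\phi,u,v)$ is forward, then $\Sigma(\phi,u,v)$ has positive weight.
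\end{lemma}

\begin{Proof}
We use induction on $|\Sigma(\phi,u,v)|$. There is nothing to prove if $\omega(\phi)>0$, so let $\phi=(p,q,s,t)$ be a knee, with labels $1,1,2,3$. By the definition of a knee, $(\phi,q,s)$ is not forward. Hence $(u,v)$ is $(s,t)$ or $(t,p)$. By~(\ref{contain}),
\begin{align*}
\Sigma(\phi,s,t)&=R_2(s)\cap R_3(t)\ \supseteq\ R_2(q)\cap R_3(p)=\Sigma(\phi',q,p),\\
\Sigma(\phi,t,p)&=R_3(t)\cap R_1(p)\ \supseteq\ R_3(s)\cap R_1(q)=\Sigma(\phi'',s,q).
\end{align*}
Both inclusions are proper, since $\phi$ is in neither $R_2(q)$ nor $R_3(s)$. The triples on the right are forward, so their sets have positive weight by induction.
\end{Proof}

\begin{lemma}\label{convex}
If $\omega$ is admissible, every inner face of $Q$ is drawn as a strictly convex clockwise quadrilateral, both before and after $r_2$ is moved.
\end{lemma}

\begin{Proof}
Let $\phi=(p,q,s,t)$ have labels $1,1,2,3$. The other types are symmetric. We first show that, before the move,
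\begin{equation}\label{ineq}
\begin{aligned}
&x_1(p)=x_1(q)>\max\{x_1(s),x_1(t)\},\\
&x_2(s)\ge x_2(q)>x_2(p),\qquad x_2(s)>x_2(t),\\
&x_3(t)\ge x_3(p)>x_3(q),\qquad x_3(t)>x_3(s).
\end{aligned}
\end{equation}
Applying~(\ref{contain}) in $\phi$ and $\phi'$ gives all of these relations in weak form, as inclusions between regions. It remains to find faces of positive weight that make the inclusions strict.

By (a) and Lemma~\ref{strip}, there is a face $\psi$ of positive weight in $R_2(q)\cap R_3(p)$. By~(\ref{contain}) it also lies in $R_2(s)\cap R_3(t)$. The three regions of a vertex are disjoint, so $\psi$ lies in none of $R_2(p)$, $R_2(t)$, $R_3(q)$, $R_3(s)$. This gives the strict inequalities in the last two lines.

For the first line we need a face $\chi$ of positive weight in $R_1(q)$ that is in neither $R_1(s)$ nor $R_1(t)$. If $\omega(\phi)>0$, take $\chi=\phi$. Otherwise $\phi$ is a knee, and by (b) and Lemma~\ref{strip} we can take $\chi$ in $R_1(q)\cap R_3(s)$. Since $R_3(s)\subseteq R_3(t)$, this face has the required property. This proves~(\ref{ineq}).

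Next we check that the move preserves these relations in a face of any type. By (a), each of $p$ and $q$ has two inner angles with different labels, so neither is a root. Thus, if $r_2$ lies on the face, it is the only vertex there with label $2$. In the relations for that face, $x_2(r_2)$ appears only on the larger side of inequalities, and the other coordinates of $r_2$ appear only on the smaller side. The move increases $x_2(r_2)$, decreases $x_1(r_2)$ and leaves $x_3(r_2)$ unchanged, so the relations still hold.

Now consider the triangle
\[ \{\,x_1\le x_1(p),\ \ x_2\le x_2(s),\ \ x_3\le x_3(t)\,\} \]
in the plane $x_1+x_2+x_3=S$. Its three sides, in the order listed, run clockwise. By~(\ref{ineq}), $p$ and $q$ are distinct points of the first side, with $q$ nearer to the second side. The point $s$ is interior to the second side, and $t$ is interior to the third. The second side does not contain $p$, and the third does not contain $q$. So $p,q,s,t$ are four distinct points in clockwise order on the boundary of a triangle, and no side contains three of them. They form a strictly convex quadrilateral.
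\end{Proof}

\begin{lemma}\label{embed}
For every admissible $\omega$ and every $K\ge1$, the placement gives a simultaneous embedding of $G$ and $G^*$. It lies in the triangle with corners $r_1=(0,S)$, $r_2=(S+K,-K)$ and $b=(-K,-K)$.
\end{lemma}

\begin{Proof}
The vertex $w$ shares an inner face with $r_2$ and an inner face with $r_3$. Applying Lemma~\ref{convex} before the move gives $0<h<S$. After the move, the outer cycle $r_1r_2wr_3$ is therefore a simple clockwise quadrilateral $O$ with a reflex corner at $w$.

The winding numbers of the inner faces about a point on no edge add up to the winding number of $O$. All faces are convex and clockwise, so they tile $O$. The faces incident to a vertex cover a neighborhood of that vertex within $O$, and the same holds for the faces incident to an edge and each interior point of that edge. No other face can reach such a point without an overlap. Hence the drawing of $Q$ is plane, and the diagonals of each inner face cross inside it.

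The segment $r_2r_3$ lies outside $O$, except at its ends. The segment $r_1b$ lies to the left of the vertical axis, except at $r_1$. The segments $bw$, $r_2r_3$ and $r_2w$ all join height $-K$ to height $0$. At height $-K$ the point $b$ is to the left of $r_2$, and at height $0$ the point $w$ is to the right of $r_3$. So $bw$ crosses $r_2r_3$, and it meets $O$ only at $w$.

Thus every face of $Q$ contains its two diagonals, which cross once. The drawing is the usual superposition of $G$ and $G^*$, so each dual vertex lies in its own face. The vertex $r_1=o$ is a corner of the convex hull, so $o$ is the unbounded face of $G$. Finally, $r_3$ and $w$ lie in the triangle $r_1r_2b$, and hence so does the whole drawing.
\end{Proof}

\subsection{Grid Size}

\begin{lemma}\label{count}
At most $2V-3$ inner faces of $Q$ are not knees.
\end{lemma}

\begin{Proof}
Let $uv$ be an edge of $G$ with $f$ on its left and $g$ on its right. Say that the edge {\it belongs to} $g$ if $\lambda(vg)=\lambda(uf)+1$. By (F1), every edge belongs to exactly one of its two faces. Also by (F1), it belongs to $g$ precisely in the following two mutually exclusive cases:
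\begin{itemize}
\item it is {\it level} in $g$, meaning that $\lambda(ug)=\lambda(vg)$;
\item it is {\it backward} in $g$, meaning that $\lambda(uf)=\lambda(ug)$.
\end{itemize}
The outer edges are level in $o$, so they belong to $o$. In particular, the face of $Q$ corresponding to an edge that belongs to an inner face of $G$ is labeled by rule~(\ref{rule}).

Fix an inner face $g$ of $G$, of degree $d_g$. Suppose that $uv$ belongs to $g$ and that the next edge $vv'$, clockwise around $g$, is backward in $g$. We claim that the face of $Q$ corresponding to $uv$ is a knee. By~(\ref{rule}), this face has equal labels at $f$ and $v$, so $(p,q,s,t)=(f,v,g,u)$, and its label at $v$ is $\lambda(vg)$. Across $qs=vg$ lies the face corresponding to $vv'$. Its label at $v$ is $\lambda(vf')$, where $f'$ is the face of $G$ on the left of $vv'$. Since $vv'$ is backward, $\lambda(vf')=\lambda(vg)$, which proves the claim.

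By (L3), exactly three edges of $g$ are not level. Suppose that $c$ of them are backward, so that $d_g-3+c$ edges belong to $g$. The edge preceding a backward edge belongs to $g$ unless it is one of the $3-c$ edges that are neither level nor backward. For $c=3$ the claim therefore gives three knees, and for $c=2$ it gives at least one. In every case there are at least $c-1$ knees, so at most $d_g-2$ of the edges belonging to $g$ correspond to faces that are not knees.

Let $d_o$ be the number of outer edges of $G$. One of them corresponds to the outer face of $Q$. Since $G$ has $V+F-2$ edges, the number of inner faces of $Q$ that are not knees is at most
\[ (d_o-1)+\sum_{g\ne o}(d_g-2)=2(V+F-2)-1-2(F-1)=2V-3. \]
\end{Proof}

Suppose first that $V\le F$. Give weight $0$ to the knees and weight $1$ to the other inner faces, and take $K=1$. Then $S\le 2N-3$ by Lemma~\ref{count}. By Lemma~\ref{embed}, the embedding lies in $[-1,S+1]\times[-1,S]$. It also lies in the triangle
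\[ x_1\ge-1,\qquad x_2\ge-1,\qquad x_1+x_2\le S, \]
whose legs have length $S+2\le 2N-1$.

If $V>F$, apply the construction to $G^*$. Choose its outer face and its roots so that $a_2$ is the vertex representing the outer face of $G$. The result is again the superposition of $G$ and $G^*$. Since $r_2=a_2$ is a corner of the convex hull, $G$ keeps its outer face. Together with the running time in Section~4, this proves Theorem~\ref{main}.

\section{Narrow Grids and Lower Bounds}

A different choice of weights trades height for width. The result is an analogue, for simultaneous embeddings, of the theorem of Chrobak and Nakano~\cite{cn}.

\begin{theorem}\label{narrow}
For every integer $K\ge1$, the graphs $G$ and $G^*$ have a simultaneous embedding on a $W\times KW$ grid, where
\[ W=\left\lfloor \frac{2n+2}{3}+\frac{n-5}{3K}\right\rfloor . \]
In particular, width $(2/3+\varepsilon)n+1$ is possible with height $O(n/\varepsilon)$ for $0<\varepsilon\le1$, and width $\lfloor(2n+2)/3\rfloor$ is possible with height $O(n^2)$.
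\end{theorem}

\begin{Proof}
Let $m_i$ be the number of inner faces of $Q$ of type $i$, so that $m_1+m_2+m_3=n-3$. The edges $pq$ of the faces of type $i$ are distinct by (F1). By (a) and (F2), each is directed from $p$ to $q$ in color $i+1$. So they form a spanning forest of $Q$ with $n-m_i$ components. By~(\ref{contain}), all vertices of a component have the same region $R_i$.

In each inner face, the vertices with label $i$ lie in a single component. Group the inner faces by this component, and let $g_i$ be the number of nonempty groups. A vertex on side $i$ has no inner angle with label $i$, so it is a component by itself and has an empty group. The three sides of $Q$ have $3$, $2$ and $2$ vertices. Therefore
\[ g_1+g_2+g_3\le 3n-(n-3)-7=2n-4. \]
Fix $i$ with $g_i\le(2n-4)/3$.

Every region $R_i(z)$ is a union of groups. Indeed, suppose that it contains a face whose label at $m$ is $i$. Then it contains $R_i(m)$ by (F4), and $R_i(m)$ contains the whole group of that face by (F3).

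Give every inner face weight $1$. Then increase the weight of one face in each group so that a group of $d$ faces has total weight $K\lceil d/K\rceil$. These weights are admissible, and every coordinate $x_i(z)$ is a multiple of $K$. Since $\lceil d/K\rceil\le 1+(d-1)/K$,
\[ \frac SK\ \le\ g_i+\frac{n-3-g_i}{K}\ \le\ \frac{2n-4}{3}+\frac{n-5}{3K}. \]

Now apply Lemma~\ref{embed} with this $K$. In the coordinates $(x_1,x_2,x_3)$, the corners of the drawing are
\[ (S,0,0),\qquad(-K,S+K,0),\qquad(-K,-K,S+2K). \]
So $x_i$ is a multiple of $K$ at all vertices and at the bend, and each coordinate ranges over an interval of length at most $S+2K\le KW$. The affine map to the coordinates $(x_i/K,\,x_{i-1})$ preserves orientation and gives the required embedding. For the last sentence of the theorem, take $K=\lceil1/\varepsilon\rceil$ and $K=n$, respectively.
\end{Proof}

The lower bounds come from the nested triangles argument, as in~\cite{fpp,cn}, applied to primal and dual triangles at the same time. For $k\ge2$, let $G_k$ consist of nested triangles $C_1,\dots,C_k$, with consecutive triangles joined by a matching of three edges and with $C_1$ as the outer boundary. This graph is 3-connected and has $3k$ vertices and $3k-1$ faces. Thus $N=3k-1$ and $n=6k-1$.

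\begin{theorem}\label{lower}
In every simultaneous embedding of $G_k$ and its dual, the width and the height are both at least $(2n-4)/3=(4N-2)/3$. Every right isosceles triangle with axis-parallel legs that contains the embedding has legs of length at least $2N-1$. This remains true if any number of bends at grid points is allowed.
\end{theorem}

\begin{Proof}
The three faces between $C_j$ and $C_{j+1}$ form a triangle $D_j$ of the dual. It avoids $C_j$ and $C_{j+1}$ and crosses each of the three matching edges once, so it separates $C_j$ from $C_{j+1}$. Hence $C_1,D_1,C_2,\dots,D_{k-1},C_k$ are $2k-1$ strictly nested closed polygons with integer corners. The innermost one has a dual vertex in its interior, which we take as the origin.

The maximum of a nonzero integer linear form on such a polygon is an integer, and it exceeds the value of the form at every interior point. Its maximum on $C_1$ is therefore at least $2k-1$. The forms $\pm x$ and $\pm y$ show that the width and the height are at least $4k-2$. After a reflection, an enclosing triangle has the form $x\ge\alpha$, $y\ge\beta$, $x+y\le\alpha+\beta+L$, where $L$ is the length of its legs. The forms $-x$, $-y$ and $x+y$ then give $L\ge3(2k-1)=2N-1$.
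\end{Proof}

So the triangle in Theorem~\ref{main} is exactly optimal for $G_k$, and the smallest width in Theorem~\ref{narrow} is within two of optimal for $G_k$.

\section{Implementation}

Given the labeling of $G$, rule~(\ref{rule}) and the test for a knee take constant time per face. The coordinates can be found in linear time as follows. First assign numbers $A(u,v)=-A(v,u)$ to the edges of $Q$ so that the clockwise sum around each inner face equals its weight. To do so, take a spanning tree of the dual of $Q$ rooted at the outer face, set $A=0$ on the edges that it does not cross, and solve for the remaining edges from the leaves upwards. One traversal of $T_j$ gives, for all $z$, the sum $B_j(z)$ of $A$ along the path from $z$ to $r_j$. Summing around the boundary of $R_i(z)$ gives
\[ x_i(z)=B_{i+1}(z)-B_{i-1}(z)+c_i, \]
where $c_i$ is the sum of $A$ along side $i$ from $r_{i+1}$ to $r_{i-1}$.

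As an example, let $G$ have the outer triangle $a_1a_2a_3$, a vertex $v$ adjacent to all three corners, and a vertex $u$ adjacent to $v,a_2,a_3$. Of the eight inner faces of $Q$, only the one corresponding to $va_3$ is a knee, so $S=7=2V-3$. The algorithm places the vertices of $G$ at
\[ a_1=(1,5),\quad a_2=(8,-1),\quad a_3=(0,0),\quad v=(2,3),\quad u=(3,1). \]
The dual vertices of the faces $a_1a_2v$, $a_3a_1v$, $va_2u$, $a_3vu$ and $ua_2a_3$ are at $(2,4)$, $(1,3)$, $(3,2)$, $(2,1)$ and $(4,0)$, respectively. The outer dual vertex is at $(0,7)$ and the bend is at $(-1,-1)$.

\section{Conclusion and Open Problems}

A 3-connected plane graph and its dual fit on a $(2N-1)\times(2N-2)$ grid, so the space needed is governed by the smaller of the two graphs. For a prescribed outer face, we have found the worst-case size of the smallest enclosing right isosceles triangle, and the worst-case width in terms of $n$, up to additive constants.

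The optimal area remains open. By Theorems~\ref{main} and~\ref{lower}, the side of the smallest square grid that always suffices lies between $4N/3-O(1)$ and $2N-1$. Is the lower value the truth? Theorem~\ref{lower} shows that an improvement by a constant factor must give up either the shape of our triangle or the prescribed outer face. Can the width $2n/3+O(1)$ be attained with linear height? Finally, how much can be saved when the algorithm is free to choose the outer face?

\begin{thebibliography}{99}

\bibitem{br}
I.~B\'ar\'any and G.~Rote.
Strictly convex drawings of planar graphs.
{\em Documenta Mathematica}, 11:369--391, 2006. arXiv:cs/0507030.

\bibitem{bg}
M.~Bern and J.~R. Gilbert.
Drawing the planar dual.
{\em Information Processing Letters}, 43(1):7--13, 1992.

\bibitem{bfm}
N.~Bonichon, S.~Felsner, and M.~Mosbah.
Convex drawings of 3-connected plane graphs.
{\em Algorithmica}, 47:399--420, 2007.

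\bibitem{ck}
M.~Chrobak and G.~Kant.
Convex grid drawings of 3-connected planar graphs.
{\em International Journal of Computational Geometry and Applications}, 7(3):211--223, 1997.

\bibitem{cn}
M.~Chrobak and S.~Nakano.
Minimum-width grid drawings of plane graphs.
{\em Computational Geometry}, 11:29--54, 1998.

\bibitem{ek}
C.~Erten and S.~G. Kobourov.
Simultaneous embedding of a planar graph and its dual on the grid.
{\em Theory of Computing Systems}, 38(3):313--327, 2005. arXiv:cs/0206019.

\bibitem{felsner}
S.~Felsner.
Convex drawings of planar graphs and the order dimension of 3-polytopes.
{\em Order}, 18:19--37, 2001.

\bibitem{fz}
S.~Felsner and F.~Zickfeld.
Schnyder woods and orthogonal surfaces.
{\em Discrete and Computational Geometry}, 40:103--126, 2008.

\bibitem{fpp}
H.~de~Fraysseix, J.~Pach, and R.~Pollack.
How to draw a planar graph on a grid.
{\em Combinatorica}, 10(1):41--51, 1990.

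\bibitem{fps}
\'E.~Fusy, D.~Poulalhon, and G.~Schaeffer.
Dissections, orientations, and trees, with applications to optimal mesh encoding and to random sampling.
{\em ACM Transactions on Algorithms}, 4(2), 2008. arXiv:0810.2608.

\bibitem{schnyder}
W.~Schnyder.
Embedding planar graphs on the grid.
In {\em Proceedings of the 1st ACM-SIAM Symposium on Discrete Algorithms}, pages 138--148, 1990.

\bibitem{tutte}
W.~T. Tutte.
How to draw a graph.
{\em Proceedings of the London Mathematical Society}, 13:743--768, 1963.

\bibitem{zh}
H.~Zhang and X.~He.
On simultaneous straight-line grid embedding of a planar graph and its dual.
{\em Information Processing Letters}, 99(1):1--6, 2006.

\end{thebibliography}

\end{document}
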